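\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\End}{\operatorname{End}}

\title{A short proof of the classification of finite
congruence-simple semirings with zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Zumbr\"agel classified the finite congruence-simple semirings with
  zero in terms of dense semirings of endomorphisms. We give a short,
  self-contained proof. From a maximal strong ideal of any finite
  semiring other than a ring, we write down a homomorphism onto a dense
  semiring or onto a semiring with two elements. Simplicity is used
  once, to see that this homomorphism is injective.

  No irreducible semimodules are needed, and the idempotency of the
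  addition is obtained as a consequence.
\end{abstract}

\section{Introduction and main result}

A semiring is, roughly, a ring without subtraction; see
Golan~\cite{go99} for the general theory. Its quotients are given by
congruences rather than ideals, so the analogues of simple rings are the
congruence-simple semirings. The commutative ones were described
in~\cite{el01}. Monico~\cite{mo04} reduced the finite case to that of
idempotent addition, and Zumbr\"agel~\cite{zu08} classified the finite
ones having a zero. The purpose of this paper is to give a simpler proof
of the last result.

\begin{defn}
  A \emph{semiring} is a commutative monoid $(R,+,0)$ with an associative
  multiplication that distributes over addition on both sides and
  satisfies $0x=x0=0$ for all $x$. It is a \emph{ring} if $(R,+)$ is a
  group.
\end{defn}

A multiplicative identity is not required. Subsemirings contain $0$, and
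homomorphisms preserve it. For $A,B\subseteq R$ we put
$AB:=\{ab\mid a\in A,\ b\in B\}$.

\begin{defn}
  A \emph{congruence} on $R$ is an equivalence relation compatible with
  addition and multiplication. If equality and $R\times R$ are the only
  ones, then $R$ is \emph{congruence-simple}.
\end{defn}

Let $(M,+,0)$ be an idempotent commutative monoid, ordered by
$x\leq y:\Leftrightarrow x+y=y$. Its endomorphisms form a semiring
$\End(M)$ under pointwise addition and composition. Since $x+y\leq a$
holds exactly when $x\leq a$ and $y\leq a$, the maps
\[e_{a,b}(x):=\begin{cases}0&\text{if }x\leq a,\\
  b&\text{otherwise}\end{cases}\qquad(a,b\in M)\]
are endomorphisms.

\begin{defn}
  A subsemiring of $\End(M)$ is \emph{dense} if every $e_{a,b}$ belongs
  to it.
\end{defn}

The classification reads as follows.

\begin{thm}[{Zumbr\"agel~\cite[Theorem~1.7]{zu08}}]\label{main}
  For a finite semiring $R$ that is not a ring, these conditions are
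  equivalent:
  \begin{enumerate}
  \item[(1)] $R$ is congruence-simple.
  \item[(2)] $|R|\leq2$, or there is a finite idempotent commutative
    monoid $M$ such that $R$ is isomorphic to a dense subsemiring of
    $\End(M)$.
  \end{enumerate}
\end{thm}

As in~\cite{zu08}, we write $R_{2,a}$ for the semiring $\{0,1\}$ in which
$1+1=1$ and all products are $0$.

The substance of the theorem is $(1)\Rightarrow(2)$. The original proof
shows that the addition is idempotent, constructs an irreducible
semimodule by passing alternately to quotients and subsemimodules, and
proves a density theorem for it. Kendziorra and Zumbr\"agel~\cite{kz13}
obtain an irreducible semimodule as a faithful one of least cardinality.
The density theorem is discussed further in~\cite{irs11}. Once its
addition is known to be idempotent, $R$ is also a quantale, and simple
quantales were characterized by Paseka~\cite{pa97} and by Kruml and
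Paseka~\cite{kp02}, following Pelletier and Rosick\'y~\cite{pr97}.

The work closest to ours is the treatment of complete semirings by
Katsov, Nam and Zumbr\"agel~\cite[Section~4]{knz14}. They use an explicit
semimodule, which amounts to the monoid of left annihilators, and they
apply simplicity repeatedly. One congruence makes the addition
idempotent, a Bourne congruence shows that the greatest element equals
its square, and a further application shows that certain annihilators
are trivial. We borrow their semimodule, and also their observation that
these annihilators are two-sided ideals~\cite[Lemma~4.4]{knz14}. The use
of annihilators and their sums goes back
to~\cite[Proposition~3.13]{zu08}.

Our contribution is to take the annihilators \emph{modulo a maximal
strong ideal}, in a semiring that is assumed neither simple nor
additively idempotent. This one choice removes all the preparatory
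steps. We need no order on $R$, no greatest element and no
irreducibility, and we construct no congruence apart from the kernel of
one homomorphism. The maximality argument is modelled on two familiar
facts: a maximal ideal of a ring $R$ is prime unless it contains $RR$,
and a commutative semiring with identity that is not a ring maps onto
the Boolean semiring.

Section~\ref{easy} proves $(2)\Rightarrow(1)$ and Section~\ref{hard}
proves $(1)\Rightarrow(2)$; neither relies on any cited result.
Section~\ref{ann}, which is not needed for the theorem, identifies the
monoid produced by the proof.

\section{Dense semirings of endomorphisms}\label{easy}

A set with at most two elements has no equivalence relations besides the
trivial ones. So $(2)\Rightarrow(1)$ reduces to the next statement, for
which we follow~\cite[Proposition~2.3]{zu08}.

\begin{prop}\label{dense}
  If $M$ is a finite idempotent commutative monoid, every dense
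  subsemiring $S\subseteq\End(M)$ is congruence-simple.
\end{prop}

\begin{proof}
  Let $\infty$ be the sum of all elements of $M$. Suppose that a
  congruence $\sim$ relates distinct elements $f,g\in S$. Exchanging them
  if necessary, choose $b\in M$ with $f(b)\not\leq g(b)$, and put
  $c:=g(b)$. Then
  \[e_{0,\infty}=e_{c,\infty}\circ f\circ e_{0,b}\ \sim\
    e_{c,\infty}\circ g\circ e_{0,b}=0.\]
  Hence $h=h+0\sim h+e_{0,\infty}=e_{0,\infty}$ for every $h\in S$, and
  $\sim$ has a single class.
\end{proof}

\section{Quotients of finite semirings}\label{hard}

We deduce $(1)\Rightarrow(2)$ from a statement about all finite semirings
other than rings.

\subsection{Strong ideals}

\begin{defn}[cf.~\cite{go99}]
  A subset $A$ of a semiring $R$ is \emph{strong} if $0\in A$ and
  \[x+y\in A\quad\Longleftrightarrow\quad x\in A\text{ and }y\in A
    \qquad(x,y\in R).\]
  It is a \emph{strong left ideal} if also $RA\subseteq A$, and a
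  \emph{strong ideal} if moreover $AR\subseteq A$.
\end{defn}

Thus a finite sum lies in a strong set if and only if all its terms do.

\begin{rem}\label{exist}
  The additively invertible elements of $R$ form a strong ideal. Indeed,
  $x+y$ has an additive inverse exactly when $x$ and $y$ both have one,
  and $x+x'=0$ implies $rx+rx'=xr+x'r=0$. If $R$ is not a ring, this
  ideal is proper, that is, different from $R$.
\end{rem}

\subsection{A dense quotient}

\begin{prop}\label{quot}
  Every finite semiring $R$ that is not a ring has a nonzero homomorphism
  onto $R_{2,a}$ or onto a dense subsemiring of $\End(M)$, for some
  finite idempotent commutative monoid $M$.
\end{prop}

\begin{proof}
  By Remark~\ref{exist} and finiteness, we can choose $I$ maximal among
  the proper strong ideals of $R$. For $x\in R$, the set
  \[I_x:=\{u\in R\mid ux\in I\}\]
  is a strong left ideal containing $I$, and we have
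  \begin{equation}\label{rules}
    I_0=R,\qquad I_{x+y}=I_x\cap I_y,\qquad
    I_{rx}=\{u\in R\mid ur\in I_x\}.
  \end{equation}
  So $M:=\{I_x\mid x\in R\}$ is a finite idempotent commutative monoid
  under intersection. Its neutral element is $R$, and $I_x\leq I_a$ means
  $I_a\subseteq I_x$. By~\eqref{rules}, the rule $T_r(I_x):=I_{rx}$ is
  well defined, and it gives a homomorphism $T:R\to\End(M)$,
  $r\mapsto T_r$.

  The set $J:=\{x\in R\mid I_x=R\}=\{x\in R\mid Rx\subseteq I\}$ is a
  strong ideal containing $I$, so it equals $R$ or $I$. If $J=R$, then
  $RR\subseteq I$, and sending $I$ to $0$ and $R\setminus I$ to $1$ is a
  homomorphism onto $R_{2,a}$.

  Now let $J=I$. Then some product $rx$ lies outside $J$, so $T\neq0$. To
  prove that $T(R)$ is dense, take $a,b\in R$ and put
  \[s:=\sum_{t\in I_a}t.\]
  We claim that $T_{bs}=e_{I_a,I_b}$. Let $x\in R$.

  If $I_a\subseteq I_x$, then $sx\in I$, so $T_{bs}(I_x)=I_{bsx}=R$, the
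  neutral element.

  Otherwise $sx\notin I=J$, because $I$ is strong, so $I_{sx}\neq R$.
  Again because $I$ is strong,
  \[I_{sx}=\{u\in R\mid utx\in I\text{ for all }t\in I_a\}.\]
  As $RI_a\subseteq I_a$, this set is closed under right multiplication.
  It is therefore a proper strong ideal containing $I$, and maximality
  gives $I_{sx}=I$. By~\eqref{rules},
  \[T_{bs}(I_x)=I_{b(sx)}=\{u\in R\mid ub\in I\}=I_b.\qedhere\]
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Assume (1), and let
$f$ be the homomorphism given by Proposition~\ref{quot}. The relation
$f(x)=f(y)$ is a congruence on $R$, and it is not $R\times R$ because
$f\neq0$. So $f$ is an isomorphism onto its image, and (2) holds.\qed

\section{The monoid of left annihilators}\label{ann}

For a congruence-simple semiring the construction involves no choice.
Write $\ell(x):=\{u\in R\mid ux=0\}$ and $L(R):=\{\ell(x)\mid x\in R\}$.

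\begin{cor}
  Let $R$ be a finite congruence-simple semiring of order $>2$ that is
  not a ring. Then its addition is idempotent, and in the proof of
  Proposition~\ref{quot} we have $I=\{0\}$ and $M=(L(R),\cap)$.
\end{cor}

\begin{proof}
  Since $R\not\cong R_{2,a}$, the case $J=I$ occurs, and $T$ embeds $R$
  in $\End(M)$, whose addition is idempotent. Every $r\in I$ has $T_r=0$,
  so $I=\{0\}$ and $I_x=\ell(x)$.
\end{proof}

The first assertion is Monico's result~\cite{mo04} in the presence of a
zero. We also recover the uniqueness of the monoid in
Theorem~\ref{main}, which is~\cite[Proposition~4.2]{zu08} in the finite
case.

\begin{prop}
  If $N$ is a finite idempotent commutative monoid and
  $S\subseteq\End(N)$ is dense, then $N\cong(L(S),\cap)$.
\end{prop}

\begin{proof}
  For $c\in N$ let $A_c:=\{u\in S\mid u(c)=0\}$. Then $A_0=S$ and
  $A_{c+d}=A_c\cap A_d$. Endomorphisms preserve the order, so
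  $\ell(f)=A_{f(\infty)}$ for $f\in S$, where $\infty$ is the greatest
  element of $N$. Since $c=e_{0,c}(\infty)$, the map $c\mapsto A_c$ is a
  homomorphism onto $L(S)$. It is injective, because $d\not\leq c$
  implies $e_{c,\infty}\in A_c\setminus A_d$.
\end{proof}

\end{document}
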